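\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\LL{\mathbb{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\begin{center}
{\bf\LARGE A sequentially compact complex manifold\\[2mm] which is not compact}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{quote}
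{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Assuming the continuum hypothesis, we construct for every $n>1$ a connected
noncompact complex manifold of dimension $n$ in which every sequence has a
convergent subsequence (see Theorem \ref{th:main}). It is an increasing union
of $\aleph_1$ copies of $\C^n$, and its proper closed analytic subsets are finite.
Under Jensen's principle $\diamondsuit$ it can also be made perfectly normal and
hereditarily separable (see Theorem \ref{th:diamond}). Hence, ZFC does not decide
whether every perfectly normal, sequentially compact complex surface is compact.
We also prove, in ZFC, that the product of the long line with a manifold never
carries a complex structure (see Theorem \ref{th:ZFC}).

\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm}
Nonmetrizable manifold, countably compact space, Fatou--Bieberbach domain,
Runge pair, Kobayashi hyperbolicity

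\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02, 32E30, 32Q45, 54D20, 03E50
}
\end{quote}

\section{Introduction}\label{sec:intro}

A topological space is {\em sequentially compact} if every sequence in it has a
convergent subsequence. In this paper manifolds are Hausdorff, but they need not
be second countable. For a manifold, sequential compactness is the same as
countable compactness. It is strictly weaker than compactness, as is shown by the
long line $\LL$ and its powers; see Nyikos \cite{Nyikos1984}. We consider the
corresponding question in complex geometry:
{\em is every sequentially compact connected complex manifold compact?}

In dimension one the answer is affirmative, because every connected Riemann
surface is second countable by Rad\'o's theorem of 1925 (see \cite{Rado1925}).
Kapovich \cite{Kapovich2025} recently extended that theorem to conformal manifolds
of any dimension $\ge2$. It does not extend to complex manifolds. The first
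counterexamples were found in 1953 by Calabi and Rosenlicht \cite{CR1953}; they
contain uncountable closed discrete sets, so they are far from sequentially compact.
In 1976, Rudin and Zenor \cite{RZ1976} used the continuum hypothesis (CH) to obtain
a perfectly normal nonmetrizable real surface, which can be made countably compact
under $\diamondsuit$. A perfectly normal nonmetrizable complex surface was later
constructed under CH by Rudin \cite{Rudin1990}. To our knowledge, no noncompact
sequentially compact complex manifold has been found under any set-theoretic hypothesis.

Our first result shows that, under CH, the answer is negative in every dimension
which Rad\'o's theorem leaves open.

\begin{theorem}\label{th:main}
Assume CH. For every integer $n>1$ there is a connected complex manifold $X$ of
dimension $n$ which is sequentially compact but not compact. In addition:
\begin{itemize}
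\item[\rm (a)] $X$ is the union of an increasing family of dense open sets
$X_\alpha$ $(1\le\alpha<\omega_1)$, each biholomorphic to $\C^n$, such that
$X_\alpha$ is Runge in $X_\beta$ whenever $\alpha<\beta$;
\item[\rm (b)] every closed complex analytic subset $V\ne X$ is finite;
\item[\rm (c)] every plurisubharmonic or meromorphic function on $X$ is constant.
\end{itemize}
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{sec:construction}.
By (a), the manifold $X$ has a countable dense subset, and each of its
$\sigma$-compact subsets lies in an open copy of $\C^n$. In particular, all homotopy
groups of $X$ vanish, and $X$ has the convex approximation property which defines
Oka manifolds.

A stronger axiom gives a description of all closed subsets, and with it a complex
analogue of the Rudin--Zenor surface. Recall that a normal space is
{\em perfectly normal} if its closed subsets are $G_\delta$ sets. A space is
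{\em hereditarily separable} if each of its subsets has a countable dense subset.

\begin{theorem}\label{th:diamond}
Assume $\diamondsuit$. The manifold $X$ in Theorem \ref{th:main} can be chosen
such that every closed subset of $X$ is compact or contains $X\setminus X_\alpha$
for some $\alpha<\omega_1$. Moreover, $X$ is then perfectly normal and
hereditarily separable.
\end{theorem}

Weiss \cite{Weiss1978} proved that, under Martin's axiom and the negation of CH,
every perfectly normal countably compact Hausdorff space is compact. Both this
hypothesis and $\diamondsuit$ are consistent with ZFC if ZFC is consistent
(see \cite{Kunen1980}). This gives the following corollary.

\begin{corollary}\label{cor:independent}
For each $n>1$, the statement that every perfectly normal, sequentially compact
complex manifold of dimension $n$ is compact is independent of ZFC.
\end{corollary}

One might hope to avoid additional axioms by putting a complex structure on one of
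the classical examples, such as $\LL^{2n}$, or $\LL\times M$ with $M$ compact.
The next result rules this out, whichever smooth structure is used. We denote the
open long ray by $\LL_+$. A space is {\em $\omega$-bounded} if its countable
subsets have compact closure.

\begin{theorem}\label{th:ZFC}
Let $X$ be a connected complex manifold of dimension $n\ge1$.
\begin{itemize}
\item[\rm (a)] No open subset of $X$ is homeomorphic to $\LL_+\times\R^{2n-1}$.
In particular, $X$ is not homeomorphic to the product of $\LL$ with a manifold.
\item[\rm (b)] If $X$ is $\omega$-bounded and every holomorphic map $\C\to X$ with
relatively compact image is constant, then $X$ is compact.
\end{itemize}
\end{theorem}

Theorem \ref{th:ZFC} is proved in Section \ref{sec:obstructions}, in ZFC.
We do not know whether CH can be dropped from Theorem \ref{th:main}, and part (b)
explains the difficulty. In a noncompact, sequentially compact, connected manifold
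whose compact subsets have Stein neighborhoods, some countable set must have
noncompact closure. That closure is a separable, first countable, countably compact
Hausdorff space which is not compact. An example of this kind in ZFC would therefore
also answer the problem of Nyikos \cite{Nyikos1990} on the existence of such spaces.

We now describe the construction. Its set-theoretic scheme is that of Ostaszewski
\cite{Ostaszewski1976} and of Rudin and Zenor \cite{RZ1976}: the space is enlarged
$\omega_1$ times, and at each step countably many given sets are made to accumulate
at all the new points. Two things are needed to do this holomorphically.

The first is a way of enlarging $\C^n$. Given countably many unbounded sets
$A_i\subset\C^n$, we find a biholomorphic map $\phi$ of $\C^n$ onto a proper Runge
domain in $\C^n$ such that each $\phi(A_i)$ accumulates at every point outside this
domain (see Lemma \ref{lem:main}). We obtain it by the push-out method of Dixon and
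Esterle \cite{DE1986}, steering one point at a time by automorphisms close to the
identity. Recursions of this type appear in the work of Rosay and Rudin \cite{RR1988}
on Fatou--Bieberbach domains, and in the work of Boc Thaler and Forstneri\v c
\cite{BF2016} on their direct limits.

The second is a property which survives countable limit ordinals, so that the
enlargement can be repeated. An increasing union of a sequence of copies of $\C^n$
need not be Stein \cite{Wold2010}, and it may have no nonconstant holomorphic functions
\cite{BF2016}. By a theorem of Wold \cite{Wold2010}, however, it is again $\C^n$ if
the inclusions are Runge. We keep all inclusions Runge. Thus every countable stage
is $\C^n$, and the holomorphic functions disappear only at $\omega_1$.

Two questions remain open.

\begin{problem}
(A) Is there a model of ZFC in which every sequentially compact complex manifold is compact?

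\noindent (B) Does the conclusion of Theorem \ref{th:main} follow from Martin's axiom?
\end{problem}


\section{Preliminaries}\label{sec:prel}

We write $\B(r)\subset\C^n$ for the closed ball of radius $r$ centered at the origin,
$\D\subset\C$ for the open unit disc, and $\Oscr(Y)$ for the holomorphic functions
on $Y$. An open set $U\subset Y$ is {\em Runge} in $Y$ if the restrictions of functions
in $\Oscr(Y)$ are dense in $\Oscr(U)$ for locally uniform convergence. This relation
is transitive.

The lemmas in this section are known or elementary. We include proofs, since we need
some of them without the usual countability assumptions. The first is a special case
of the interpolation results in \cite{Forstneric1999}.

\begin{lemma}\label{lem:points}
Let $n>1$, and let $a\ne b$ and $a'\ne b'$ be points in $\C^n\setminus\B(r)$.
For every $\epsilon>0$ there is $\theta\in\Aut(\C^n)$ such that $\theta(a)=a'$,
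$\theta(b)=b'$, and both $|\theta-\Id|<\epsilon$ and $|\theta^{-1}-\Id|<\epsilon$
on $\B(r)$.
\end{lemma}

\begin{proof}
Choose $r'>r$ such that the four points lie outside $B=\B(r')$. Let $F\subset\C^n$
be finite. Call two points of $\C^n\setminus(B\cup F)$ equivalent if the first is
mapped to the second by automorphisms $\theta_m$ which fix $F$ pointwise and satisfy
$\theta_m^{\pm1}\to\Id$ uniformly on a neighborhood of $B$. This is an equivalence relation.

Fix $x\notin B\cup F$. The linear forms $\lambda$ with $\lambda(x)\notin\lambda(B\cup F)$
form a nonempty open set. For such a $\lambda$ and for $v\in\ker\lambda$, the shears
\[
	z\longmapsto z+\left(\frac{\lambda(z)}{\lambda(x)}\right)^{m}
	\prod_{y\in F}\frac{\lambda(z-y)}{\lambda(x-y)}\; v,\qquad m=1,2,\ldots,
\]
show that $x$ is equivalent to $x+v$. Since $n>1$, the vectors $v$ which occur in this
way span $\C^n$. The condition on $\lambda$ persists for points near $x$, so $n$ such
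moves reach every point near $x$. The equivalence classes are therefore open. As
$\C^n\setminus(B\cup F)$ is connected, there is only one class.

Taking $F=\emptyset$, we find $\theta'$ with $\theta'(a)=a'$ which, together with its
inverse, is so close to the identity on $B$ that $\theta'(\B(r))\subset B$ and
$\theta'(b)\notin B$. Taking $F=\{a'\}$, we find $\theta''$ which fixes $a'$ and maps
$\theta'(b)$ to $b'$. If the approximations are close enough, then
$\theta=\theta''\circ\theta'$ has the required properties.
\end{proof}

Next we state the form of the push-out method \cite{DE1986} which we shall use.

\begin{lemma}\label{lem:convergence}
Let $Y$ be a complex manifold, let $\phi_j$ $(j\ge1)$ be biholomorphic maps of $\C^n$
onto open subsets of $Y$, and let $0<r_j\to\infty$. Assume that the sets
$K_j=\phi_j(\B(r_j))$ satisfy
\begin{equation}\label{eq:pushout}
	K_j\subset\mathring K_{j+1}\quad\text{and}\quad
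	|\phi_{j+1}^{-1}-\phi_j^{-1}|<2^{-j}\ \text{ on } K_j
\end{equation}
for all $j$. Then $\phi_j^{-1}$ converges locally uniformly on the open set
$\Omega=\bigcup_jK_j$ to a biholomorphic map $\psi\colon\Omega\to\C^n$.
\end{lemma}

\begin{proof}
Convergence follows from \eqref{eq:pushout}, and $g_j=\psi\circ\phi_j$ satisfies
$|g_j-\Id|\le2^{1-j}$ on $\B(r_j)$. Let $j\ge2$ and $r_j>1$. Cauchy's estimate gives
$\|Dg_j-I\|\le1/2$ on $\B(r_j-1)$, so $g_j$ is injective on this ball. Any two points of
$\Omega$ lie in $\phi_j(\B(r_j-1))$ for all large $j$, because their images under
$\phi_j^{-1}$ stay bounded. Hence $\psi$ is injective.

If $z\in\B(r_j-1)$, then $\zeta\mapsto z+\zeta-g_j(\zeta)$ maps $\B(r_j)$ into itself.
By Brouwer's theorem it has a fixed point $\zeta$, and then $\psi(\phi_j(\zeta))=z$.
Hence $\psi$ is surjective.
\end{proof}

The following theorem is due to Wold \cite[Theorem 1.2]{Wold2010}.

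\begin{theorem}\label{th:Wold}
Let $n>1$, and let $Y$ be a complex manifold which is the union of open sets
$Y_1\subset Y_2\subset\cdots$. If each $Y_j$ is biholomorphic to $\C^n$ and Runge in
$Y_{j+1}$, then $Y$ is biholomorphic to $\C^n$.
\end{theorem}

\begin{proof}
Choose compact sets $L_j\subset Y_j$ with union $Y$. We construct biholomorphic maps
$\phi_j\colon\C^n\to Y_j$ and radii $r_j\ge j$ satisfying \eqref{eq:pushout} and
$L_j\subset K_j$. Start with any $\phi_1$ and a large $r_1$.

Given $\phi_j$ and $r_j$, take a biholomorphic map $\chi\colon\C^n\to Y_{j+1}$. The map
$G=\chi^{-1}\circ\phi_j$ is injective and has Runge image. By the theorem of Anders\'en
and Lempert \cite[Theorem 2.1]{AL1992}, such a map is a locally uniform limit of
automorphisms $\theta_m$ of $\C^n$. Then $\theta_m^{-1}\to G^{-1}$ locally uniformly on
$G(\C^n)$. For large $m$, the map $\phi_{j+1}=\chi\circ\theta_m$ therefore satisfies the
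estimate in \eqref{eq:pushout}. Choose $r_{j+1}\ge j+1$ so large that
$K_j\cup L_{j+1}\subset\mathring K_{j+1}$. Lemma \ref{lem:convergence} completes the proof.
\end{proof}

We denote by $d_Y$ the Kobayashi pseudodistance of a reduced Hausdorff complex space
$Y$, that is, the infimum of the Poincar\'e lengths of chains of holomorphic discs. We set
$d_Y=\infty$ between different components. On each component it is finite and
continuous, and holomorphic maps do not increase it; see \cite[Chapter 3]{Kobayashi1998}.
None of these facts requires second countability. We call $Y$ {\em hyperbolic} if
$d_Y(p,q)>0$ whenever $p\ne q$.

\begin{lemma}\label{lem:hyperbolic}
Let $Y$ be a connected reduced Hausdorff complex space in which every $\sigma$-compact
subset is contained in a hyperbolic open subset. Then every countably compact subset
of $Y$ is compact.
\end{lemma}

\begin{proof}
Given $p\ne q$ in $Y$, choose a sequence of chains of holomorphic discs from $p$ to $q$
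whose lengths tend to $d_Y(p,q)$. The union of the images of all these discs is
$\sigma$-compact, so it lies in a hyperbolic open set $U$. It follows that
$d_Y(p,q)\ge d_U(p,q)>0$. Thus $d_Y$ is a metric, and the identity map
$\iota\colon Y\to(Y,d_Y)$ is continuous.

Let $C\subset Y$ be countably compact. Every relatively closed subset of $C$ is countably
compact, so its image in the metric space $(Y,d_Y)$ is compact. Hence $\iota|_C$ is a
closed continuous bijection of $C$ onto a compact space, and $C$ is compact.
\end{proof}


\section{Fatou--Bieberbach maps with prescribed accumulation}\label{sec:FB}

In this section we prove the lemma which provides the successor steps of the
construction. It is a theorem of ZFC.

\begin{lemma}\label{lem:main}
Let $n>1$, and let $\mathcal A$ be a nonempty, at most countable family of unbounded
subsets of $\C^n$. There is a biholomorphic map $\phi$ of $\C^n$ onto a domain
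$\Omega\subset\C^n$ such that, with $E=\C^n\setminus\Omega$, the following hold:
\begin{itemize}
\item[\rm (i)] $\Omega$ is Runge in $\C^n$;
\item[\rm (ii)] $E\subset\overline{\phi(A)}$ for every $A\in\mathcal A$;
\item[\rm (iii)] $E$ is unbounded, has the cardinality of the continuum, and is not
contained in any proper analytic subset of $\C^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate as $(U_j,A_j)$, $j\ge1$, all pairs consisting of an open ball in $\C^n$ with
rational center and radius and a member of $\mathcal A$. Fix a point $p$ with $|p|>1$.
Set $\phi_1=\Id$ and $r_1=1$.

We construct automorphisms $\phi_j$ of $\C^n$, radii $r_j$, points $a_j\in A_j$ and
numbers $0<\epsilon_j\le2^{-j}$. Writing $K_j=\phi_j(\B(r_j))$, we require the following
conditions for every $j\ge1$:
\begin{itemize}
\item[$(1_j)$] $r_{j+1}>r_j+1$, $a_j\in\B(r_{j+1})$, and $p\notin K_{j+1}$;
\item[$(2_j)$] condition \eqref{eq:pushout} holds, and $|\phi_{j+1}-\phi_j|<\epsilon_j$
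on $\B(r_j)$;
\item[$(3_j)$] if $U_j\not\subset K_j$, then $\phi_{j+1}(a_j)\in U_j$;
\item[$(4_j)$] $\epsilon_j<2^{-j}\dist\bigl(\phi_{i+1}(a_i),\C^n\setminus U_i\bigr)$
for every $i<j$ such that $U_i\not\subset K_i$.
\end{itemize}

Suppose that $\phi_j$ and $r_j$ have been found, so that $p\notin K_j$. The finitely many
distances in $(4_j)$ are positive by the conditions $(3_i)$, and we choose $\epsilon_j$
accordingly. Pick a point $q\notin K_j\cup\{p\}$. If $U_j\not\subset K_j$, then
$U_j\setminus K_j$ is a nonempty open set, and we take $q$ in it. Since $A_j$ is
unbounded, there is $a_j\in A_j$ with $|a_j|>r_j$. Set $r_{j+1}=|a_j|+1$ and pick a point
$b$ with $|b|>r_{j+1}$.

The points $\phi_j^{-1}(q)$ and $\phi_j^{-1}(p)$ are distinct and lie outside $\B(r_j)$.
Lemma \ref{lem:points} gives $\theta\in\Aut(\C^n)$ such that
\[
	\theta(a_j)=\phi_j^{-1}(q),\qquad \theta(b)=\phi_j^{-1}(p),
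\]
and $\theta$, $\theta^{-1}$ are as close to the identity on $\B(r_j)$ as we wish.
Let $\phi_{j+1}=\phi_j\circ\theta$. Then $\phi_{j+1}(a_j)=q$ and
$\phi_{j+1}^{-1}(p)=b\notin\B(r_{j+1})$, which gives $(1_j)$ and $(3_j)$. Both estimates
in $(2_j)$ hold if the approximation is close enough. The estimate on the inverses
implies $\phi_{j+1}^{-1}(K_j)\subset\B(r_j+1/2)$, so $K_j\subset\mathring K_{j+1}$.
The induction may proceed.

By Lemma \ref{lem:convergence}, the maps $\phi_j^{-1}$ converge on $\Omega=\bigcup_jK_j$
to a biholomorphic map $\psi\colon\Omega\to\C^n$. By $(2_j)$, the maps $\phi_j$ converge
locally uniformly on $\C^n$ to an entire map $\phi$. Passing to the limit in
$\phi_j\circ\phi_j^{-1}=\Id$ gives $\phi\circ\psi=\Id$ on $\Omega$. Hence $\phi=\psi^{-1}$.

If $f\in\Oscr(\Omega)$, then the entire functions $(f\circ\phi)\circ\phi_j^{-1}$ converge
to $f$ locally uniformly on $\Omega$. This proves (i).

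To prove (ii), let $A\in\mathcal A$ and $w\in E$, and let $U$ be a rational ball
containing $w$. Choose $i$ with $(U_i,A_i)=(U,A)$. Since $w\notin K_i$, we have
$U_i\not\subset K_i$. The conditions $(2_j)$ and $(4_j)$ for $j>i$ give
\[
	|\phi(a_i)-\phi_{i+1}(a_i)|\le\sum_{j>i}\epsilon_j
	<\dist\bigl(\phi_{i+1}(a_i),\C^n\setminus U\bigr).
\]
Thus $\phi(a_i)\in U\cap\phi(A)$. As $U$ was arbitrary, $w\in\overline{\phi(A)}$.

To prove (iii), note that $p\in E$. We claim that every circle
$\{p+\zeta v:|\zeta|=1\}$ with $v\ne0$ meets $E$. Otherwise the circle lies in some $K_j$.
The holomorphic map $\zeta\mapsto\phi_j^{-1}(p+\zeta v)$ then sends the unit circle into
$\B(r_j)$. By the maximum principle it also sends $0$ into $\B(r_j)$, contradicting
$p\notin K_j$.

It follows that $E$ has a point at every positive distance from $p$ on every complex
line through $p$. So $E$ is unbounded and has the cardinality of the continuum. An
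analytic subset of $\C^n$ containing $E$ meets each of these lines in an uncountable
set. It therefore contains all of them, and equals $\C^n$.
\end{proof}


\section{Construction of the manifold $X$}\label{sec:construction}

In this section we prove Theorems \ref{th:main} and \ref{th:diamond}. It is convenient to
fix the underlying sets before any topology is chosen. As usual, an ordinal is the set of
all smaller ordinals. We put
\[
	X_\alpha=\alpha\times\omega_1\quad(1\le\alpha\le\omega_1),\qquad X=X_{\omega_1}.
\]
Then $X_\lambda=\bigcup_{\alpha<\lambda}X_\alpha$ for every limit ordinal $\lambda$. Under
CH, the set $X_1$ and all the sets $X_{\alpha+1}\setminus X_\alpha$ have the cardinality
of the continuum.

Both theorems follow from one construction, applied with different choices of the sets
$S_\alpha$ below.

\begin{proposition}\label{prop:construction}
Assume CH, and let $n>1$. Let sets $S_\alpha\subset X_\alpha$ $(1\le\alpha<\omega_1)$ be
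given, with $S_1=X_1$. Then $X$ has the structure of a connected complex manifold such
that the following hold for all $1\le\alpha<\omega_1$:
\begin{itemize}
\item[\rm (i)] $X_\alpha$ is open, biholomorphic to $\C^n$, and Runge in $X_\beta$ for
$\alpha<\beta<\omega_1$;
\item[\rm (ii)] $X_{\alpha+1}\setminus X_\alpha$ is not contained in any proper analytic
subset of $X_{\alpha+1}$;
\item[\rm (iii)] if $S_\alpha$ is not relatively compact in $X_\alpha$, then its closure
in $X$ contains $X\setminus X_\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
We define a complex manifold structure on $X_\beta$ by recursion on $\beta<\omega_1$.
Once $X_\alpha$ has received its structure, we call $\alpha$ {\em active} if $S_\alpha$ is
not relatively compact in $X_\alpha$. We maintain the following conditions:
\begin{itemize}
\item[$(1_\beta)$] $X_\beta$ is biholomorphic to $\C^n$;
\item[$(2_\beta)$] for $1\le\alpha<\beta$, $X_\alpha$ is an open complex submanifold of
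$X_\beta$ and is Runge in it;
\item[$(3_\beta)$] if $\alpha\le\beta$ is active, then $S_\alpha$ is not relatively compact
in $X_\beta$, and its closure in $X_\beta$ contains $X_\beta\setminus X_\alpha$.
\end{itemize}
The case $\alpha=\beta$ of $(3_\beta)$ is automatic. To begin, transport the structure of
$\C^n$ to $X_1$ by any bijection. The ordinal $1$ is then active.

\smallskip
\noindent{\em Successor step.}
Let $h\colon X_\beta\to\C^n$ be biholomorphic. The sets $h(S_\alpha)$, for active
$\alpha\le\beta$, form an at most countable family. They are unbounded by $(3_\beta)$.
Let $\phi$, $\Omega$ and $E$ be given by Lemma \ref{lem:main} for this family.

Since $E$ and $X_{\beta+1}\setminus X_\beta$ have the same cardinality, the map
$\phi\circ h\colon X_\beta\to\Omega$ extends to a bijection $X_{\beta+1}\to\C^n$. We use
this bijection to define the complex structure on $X_{\beta+1}$. Condition $(1_{\beta+1})$
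is clear. Condition $(2_{\beta+1})$ follows from Lemma \ref{lem:main} (i) and the
transitivity of the Runge property.

Let $\alpha\le\beta$ be active. The closure of $S_\alpha$ in $X_{\beta+1}$ contains
$X_\beta\setminus X_\alpha$ by $(3_\beta)$, and it contains $X_{\beta+1}\setminus X_\beta$
by Lemma \ref{lem:main} (ii). The latter set corresponds to the unbounded set $E$, so the
closure is not compact. This proves $(3_{\beta+1})$. Lemma \ref{lem:main} (iii) also
gives assertion (ii) of the proposition for the ordinal $\beta$.

\smallskip
\noindent{\em Limit step.}
Let $\lambda<\omega_1$ be a limit ordinal. Give $X_\lambda$ the complex structure in which
every $X_\alpha$, $\alpha<\lambda$, is an open submanifold. It is Hausdorff, because any
two points lie in one $X_\alpha$. Every compact subset of $X_\lambda$ lies in some
$X_\alpha$ with $\alpha<\lambda$. Theorem \ref{th:Wold}, applied along a sequence of
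ordinals increasing to $\lambda$, gives $(1_\lambda)$.

To prove $(2_\lambda)$, let $\alpha<\lambda$, $f\in\Oscr(X_\alpha)$ and $\epsilon>0$, and
let $L_1\subset X_\alpha$ be compact. Extend $L_1$ to an exhaustion $(L_k)_{k\ge1}$ of
$X_\lambda$ by compact sets with $L_k\subset\mathring L_{k+1}$. Choose ordinals
$\alpha=\alpha_1<\alpha_2<\cdots<\lambda$ with $L_k\subset X_{\alpha_k}$. Starting from
$f_1=f$, the Runge property gives functions $f_k\in\Oscr(X_{\alpha_k})$ such that
\[
	|f_{k+1}-f_k|<2^{-k}\epsilon\quad\text{on } L_k.
\]
Their limit is holomorphic on $X_\lambda$ and lies within $\epsilon$ of $f$ on $L_1$.

Finally, let $\alpha<\lambda$ be active. The closure of $S_\alpha$ in $X_\lambda$ contains
$X_\beta\setminus X_\alpha$ whenever $\alpha\le\beta<\lambda$, and hence it contains
$X_\lambda\setminus X_\alpha$. If this closure were compact, it would lie in one such
$X_\beta$, contradicting $(3_\beta)$. This proves $(3_\lambda)$ and completes the recursion.

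\smallskip
Give $X$ the complex structure in which all the $X_\beta$ are open submanifolds. It is
Hausdorff and connected. Assertions (i) and (iii) follow from the conditions
$(1_\beta)$--$(3_\beta)$, and (ii) was proved in the successor step.
\end{proof}

Every countable family of countable ordinals is bounded in $\omega_1$. Hence every
$\sigma$-compact subset of $X$ is contained in some $X_\alpha$ with $\alpha<\omega_1$.
In particular, $X$ is not compact.

\begin{proof}[Proof of Theorem \ref{th:main}]
Under CH, the set $X$ has $\aleph_1^{\aleph_0}=\aleph_1$ countable subsets. List them as
$T_\alpha$ $(2\le\alpha<\omega_1)$ so that each occurs uncountably often. Put
$S_\alpha=T_\alpha\cap X_\alpha$ for $\alpha\ge2$, and $S_1=X_1$. Then
\begin{equation}\label{eq:list}
	\text{every countable subset of $X$ equals $S_\alpha$ for some $\alpha<\omega_1$.}
\end{equation}
This is the only property of the sets $S_\alpha$, $\alpha\ge2$, which we shall use.

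Apply Proposition \ref{prop:construction}. By its assertion (iii) and \eqref{eq:list},
every countable set $S\subset X$ satisfies the following alternative:
\begin{equation}\label{eq:alternative}
	\overline S\ \text{ is compact,}\qquad\text{or}\qquad
	\overline S\supset X\setminus X_\alpha\ \text{ for some }\alpha<\omega_1.
\end{equation}

Let $S$ be the range of a sequence in $X$. If $\overline S$ is compact, then the sequence
has a cluster point. Otherwise $\overline S$ contains an uncountable set, and hence a point
outside $S$. That point is a cluster point of the sequence. In both cases there is a
convergent subsequence, since $X$ is first countable. Thus $X$ is sequentially compact.

Part (a) follows from Proposition \ref{prop:construction} (i), together with (iii) for
$S_1=X_1$, which shows that $X_1$ is dense.

We now prove (b). Let $V\ne X$ be a closed analytic subset. We first observe that $V$
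contains no set of the form $X\setminus X_\alpha$. Indeed, if it did, then Proposition
\ref{prop:construction} (ii) would give $X_{\beta+1}\subset V$ for every
$\beta\ge\alpha$, and so $V=X$.

Let $Y$ be a connected component of $V$. It is closed in $X$, hence countably compact.
Given $\alpha<\omega_1$, choose a countable dense subset $S$ of $Y\cap X_\alpha$. Since
$\overline S\subset V$, the observation above and \eqref{eq:alternative} show that
$\overline S$ is compact. It therefore lies in some $X_\beta\cong\C^n$. Thus
$Y\cap X_\alpha$ admits an injective holomorphic map into a ball, and so it is hyperbolic.

Every $\sigma$-compact subset of $Y$ lies in one of the open sets $Y\cap X_\alpha$.
By Lemma \ref{lem:hyperbolic}, $Y$ is compact. It is then a compact connected analytic
subset of some $X_\beta\cong\C^n$, that is, a point. Hence $V$ is closed and discrete.
As $X$ is countably compact, $V$ is finite.

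It remains to prove (c). An upper semicontinuous function on a sequentially compact space
attains its maximum. So every plurisubharmonic function on $X$ is constant by the maximum
principle. If $f$ is a nonconstant meromorphic function, then for a suitable $c\in\C$ the
zero divisor of $f-c$ is nonempty. Its support is a closed analytic subset of dimension
$n-1>0$, contradicting (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diamond}]
The principle $\diamondsuit$ implies CH. It also provides sets
$S_\alpha\subset\alpha\times\alpha$ $(\alpha<\omega_1)$ such that, for every
$Z\subset\omega_1\times\omega_1$, the set
\[
	\{\alpha<\omega_1: Z\cap(\alpha\times\alpha)=S_\alpha\}
\]
is stationary; see \cite[Chapter II]{Kunen1980}. We replace $S_1$ by $X_1$, which does not
affect this property. A countable set $Z$ lies in $\alpha\times\alpha$ for all large
$\alpha$, so \eqref{eq:list} holds. The manifold $X$ given by Proposition
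\ref{prop:construction} therefore satisfies Theorem \ref{th:main}.

We claim that if $Z\subset X$ is not contained in any $X_\alpha$, $\alpha<\omega_1$, then
\begin{equation}\label{eq:tail}
	\overline{Z\cap(\lambda\times\lambda)}\supset X\setminus X_\lambda
	\quad\text{for some }\lambda<\omega_1.
\end{equation}
Choose $z_\xi\in Z\setminus X_\xi$ for every $1\le\xi<\omega_1$. The limit ordinals
$\lambda$ such that $z_\xi\in\lambda\times\lambda$ for all $1\le\xi<\lambda$ form a closed
unbounded set. So one of them satisfies $Z\cap(\lambda\times\lambda)=S_\lambda$. This set
contains $z_\xi$ for every $1\le\xi<\lambda$, so it lies in no $X_\xi$ with $\xi<\lambda$.
Hence it is not relatively compact in $X_\lambda$. Proposition \ref{prop:construction} (iii)
now gives \eqref{eq:tail}.

Let $F\subset X$ be closed. If $F$ lies in some $X_\alpha\cong\C^n$, then it is sequentially
compact and metrizable, and therefore compact. Otherwise it contains a set
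$X\setminus X_\lambda$ by \eqref{eq:tail}. This is the first assertion of the theorem.

Any two sets of the form $X\setminus X_\alpha$ intersect. So of two disjoint closed sets at
least one is compact, and they have disjoint neighborhoods because $X$ is locally compact
and Hausdorff. Thus $X$ is normal.

A compact set lies in an open copy of $\C^n$, so it is a $G_\delta$ set. The complement of a
noncompact closed set is an open subset of some $X_\alpha$, so it is $\sigma$-compact, and
the closed set is again a $G_\delta$ set. Thus $X$ is perfectly normal.

Finally, let $Z\subset X$ be arbitrary. If $Z$ lies in some $X_\alpha$, then it is separable.
Otherwise, take $\lambda$ as in \eqref{eq:tail}. The countable set
$Z\cap(\lambda\times\lambda)$, together with a countable dense subset of $Z\cap X_\lambda$,
is dense in $Z$.
\end{proof}

\begin{remark}
In Theorem \ref{th:main}, all the inclusions $X_\alpha\subset X_\beta$ are Runge, and yet
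$\Oscr(X)=\C$. Thus Theorem \ref{th:Wold} is specific to countable unions: under CH, the
union of a chain of length $\omega_1$ with the same properties can be sequentially compact.
\end{remark}


\section{Manifolds without complex structures}\label{sec:obstructions}

In this section we prove Theorem \ref{th:ZFC}. We shall combine Lemma \ref{lem:hyperbolic}
with the following standard consequence of Brody's reparametrization lemma
\cite{Brody1978}; see also \cite[Section 3.6]{Kobayashi1998}.

\begin{lemma}\label{lem:Brody}
Let $K$ be a compact subset of a connected complex manifold $X$. If every holomorphic map
$\C\to X$ with image in $K$ is constant, then $K$ has a hyperbolic open neighborhood.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on a connected, relatively compact open neighborhood $W$ of $K$.
Let $U_j\subset W$ be the set of points at distance less than $1/j$ from $K$. For large $j$,
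it is relatively compact in $W$. Put
\[
	c_j=\sup\{|f'(0)|: f\colon\D\to U_j\ \text{holomorphic}\}.
\]
If some $c_j$ is finite, then $d_{U_j}$ is bounded below by a positive multiple of the
Hermitian distance, and $U_j$ is hyperbolic.

Otherwise, Brody's lemma gives radii $R_j\to\infty$ and holomorphic maps
$g_j\colon R_j\D\to U_j$ such that $|g_j'(0)|=1$ and the derivatives $|g_j'|$ are locally
uniformly bounded. A subsequence converges to a nonconstant holomorphic map $\C\to X$ with
image in $K$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ZFC}]
{\em Part (a).}
Suppose that $\LL_+\times\R^{2n-1}$ has a complex structure. We regard the nonzero countable
ordinals as points of $\LL_+$ in the usual way. For $2\le\alpha<\omega_1$, the set
$I_\alpha=[1,\alpha]\times\{0\}$ is homeomorphic to a compact interval.

A nonconstant holomorphic map defined on $\C$ embeds some small disc, and a disc does not
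embed in an interval. So Lemma \ref{lem:Brody} gives a hyperbolic neighborhood of
$I_\alpha$. By compactness, there is a positive integer $m(\alpha)$ such that this
neighborhood contains $[1,\alpha]\times\{x:|x|<1/m(\alpha)\}$.

Some integer $m$ equals $m(\alpha)$ for uncountably many $\alpha$. Consider the connected
open set
\[
	Y=\{t\in\LL_+:t>1\}\times\{x\in\R^{2n-1}:|x|<1/m\}.
\]
Every $\sigma$-compact subset of $Y$ lies in $Y\cap\{t<\alpha\}$ for some $\alpha$ with
$m(\alpha)=m$, and this open set is hyperbolic. By Lemma \ref{lem:hyperbolic}, all countably
compact subsets of $Y$ are compact. But $\{\alpha:2\le\alpha<\omega_1\}\times\{0\}$ is
countably compact and not compact. This contradiction proves the first statement.

The second statement follows, since the product of $\LL$ with a manifold of real dimension
$2n-1$ contains an open copy of $\LL_+\times\R^{2n-1}$.

\smallskip
\noindent{\em Part (b).}
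A $\sigma$-compact subset of a manifold has a countable dense subset. Since $X$ is
$\omega$-bounded, each such set has compact closure. By Lemma \ref{lem:Brody}, it is
therefore contained in a hyperbolic open set. An $\omega$-bounded space is countably
compact, so $X$ is compact by Lemma \ref{lem:hyperbolic}.
\end{proof}


\end{document}
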